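\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{Reflection length and growth in Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F55, 20F69}

\begin{document}

\begin{abstract}
Reflection length is the word length on a Coxeter group with respect to
the set of all its reflections. We give a short elementary proof of
Duszenko's theorem that this function is unbounded when the group is
non-affine. The main step is a counting argument showing that a bound on
reflection length forces polynomial growth. Only the strong exchange
condition and linear algebra in the geometric representation are used.
\end{abstract}

\maketitle

\section{Introduction}

Consider a Coxeter system $(W,S)$, and write $R$ for the set of its
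reflections, that is, of the conjugates of elements of $S$. For $w\in W$
we denote by $\ell(w)$ the word length with respect to $S$, and by
$$\|w\|_R=\min\{k: w\mbox{ is a product of $k$ elements of }R\}$$
the reflection length. We call $W$ \emph{affine} if it is a direct product
of irreducible spherical and Euclidean reflection groups. The set $S$ is
assumed finite; the easy case of infinite $S$ is settled in
Remark \ref{infiniterank}.

McCammond and Petersen \cite{McCPet} determined the maximum of reflection
length in the affine case and conjectured that in all other cases there
is no maximum. Their conjecture was proved by Duszenko \cite{Dus}:

\begin{theorem}
\label{main}
If $(W,S)$ is non-affine, then $\sup_{w\in W}\|w\|_R=\infty$.
\end{theorem}

Duszenko passes to a minimal non-affine special subgroup, maps it onto a
word-hyperbolic group by filling the cusps of a hyperbolic manifold, and
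then applies the existence of quasimorphisms on word-hyperbolic groups.
Suitable quasimorphisms can also be obtained from rank one isometries of
the Davis complex, by the work of Bestvina--Fujiwara \cite{BesFuj} and
Caprace--Fujiwara \cite{CapFuj}. Along these lines Fournier-Facio, Lotz
and Marquis \cite{FLM} characterized the elements whose powers have
unbounded reflection length. Combinatorial proofs, based on a deletion
criterion of Dyer \cite{Dye}, are known for special classes: universal
Coxeter groups \cite{McCPet}, \cite{DraPet}, and groups with sufficiently
large labels \cite{Lot}.

We show that Dyer's criterion handles all non-affine groups at once, if
one counts elements instead of estimating the reflection length of any
particular one. Our argument compares two estimates for the growth function
$$\beta(n)=|\{w\in W:\ell(w)\le n\}|.$$

\begin{theorem}
\label{lower}
If $(W,S)$ is non-affine, then there is an integer $L\ge1$ such that
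$\beta(Ln)\ge 2^n$ for all $n\ge1$.
\end{theorem}

\begin{theorem}
\label{upper}
Let $(W,S)$ be any Coxeter system and $k$ a positive integer. If
$\|w\|_R<k$ for all $w\in W$, then $\beta(n)\le k(kn+1)^{k-1}$ for all
$n\ge1$.
\end{theorem}

Theorem \ref{lower} is due to de la Harpe \cite{Har}. The new ingredient
is Theorem \ref{upper}, which we have not seen elsewhere. It follows from
Dyer's criterion in one paragraph. So that no part of the work is left to
a citation, we include short proofs of both de la Harpe's theorem and
Dyer's criterion.

In Section \ref{sectiongrowth} we find three reflections generating a free
product, which gives Theorem \ref{lower}. In Section \ref{sectionlength},
which is independent of it up to the last step, we prove the deletion
criterion and Theorem \ref{upper}, and deduce Theorem \ref{main}.

The only background needed is a few textbook facts about Coxeter groups,
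all contained in \cite{Hum}. They are stated at the start of each section.

\section{Growth of non-affine Coxeter groups}
\label{sectiongrowth}

Let $m_{st}$ be the order of $st$, for $s,t\in S$. Let $V$ be the real
vector space with basis $\{\alpha_s:s\in S\}$, equipped with the symmetric
bilinear form $B(\alpha_s,\alpha_t)=-\cos(\pi/m_{st})$, where
$\pi/\infty=0$. The formula $sx=x-2B(x,\alpha_s)\alpha_s$ defines an action
of $W$ on $V$ preserving $B$ (\cite{Hum}, 5.3). A \emph{root} is a vector
$\gamma=w\alpha_s$ with $w\in W$ and $s\in S$. It satisfies
$B(\gamma,\gamma)=1$, and the reflection $wsw^{-1}$ acts by
$x\mapsto x-2B(x,\gamma)\gamma$. If $B$ is positive semidefinite, then $W$
is affine (\cite{Hum}, 2.7, 6.4 and 6.5).

The existence of a triple of roots as below is known; see Edgar \cite{Edg}
and Dyer--Hohlweg--Ripoll (\cite{DHR}, Proposition 6.4). We obtain one by
a direct computation.

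\begin{proposition}
\label{threeroots}
If $(W,S)$ is non-affine, then there are roots $\gamma_1,\gamma_2,\gamma_3$
with $B(\gamma_i,\gamma_j)\le-1$ for all $i\ne j$.
\end{proposition}

\begin{proof}
The matrix of $B$ has a negative eigenvalue $-\mu$. Thus there is a
non-zero vector $v=\sum_{u\in S}v_u\alpha_u$ with $B(v,\alpha_u)=-\mu v_u$
for all $u\in S$. We have $B(v,v)<0$, while the matrix has positive
diagonal entries and non-positive off-diagonal entries. Hence there are
distinct $s,t\in S$ with $B(\alpha_s,\alpha_t)<0$ and $v_sv_t>0$. Put
$$c=-B(\alpha_s,\alpha_t)\in[\tfrac12,1],\qquad \delta=\alpha_s+\alpha_t,$$
and note that $B(v,\delta)=-\mu(v_s+v_t)\ne0$.

The formula for the action gives $\sum_{u\in S}uv=(|S|+2\mu)v$. Therefore
the average of $B(u_1\cdots u_nv,\delta)$ over all
$(u_1,\ldots,u_n)\in S^n$ equals $(1+2\mu/|S|)^nB(v,\delta)$. It follows
that $B(wv,\delta)=\sum_u v_uB(w\alpha_u,\delta)$ is an unbounded function
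of $w\in W$. In particular, some root $\gamma$ satisfies
$|B(\gamma,\delta)|\ge2$.

We check that the roots $\gamma$, $st\gamma$, $ts\gamma$ are as required.
Let $a=B(\gamma,\alpha_s)$ and $b=B(\gamma,\alpha_t)$, so that $|a+b|\ge2$,
and let
$$q=a^2+b^2+2abc=c(a+b)^2+(1-c)(a^2+b^2)\ge2.$$
From
$$st\gamma=\gamma-2b\alpha_t-2(a+2bc)\alpha_s,\qquad
ts\gamma=\gamma-2a\alpha_s-2(b+2ac)\alpha_t$$
we get $B(\gamma,st\gamma)=B(\gamma,ts\gamma)=1-2q\le-1$. The difference
$d=st\gamma-ts\gamma$ equals $4c(a\alpha_t-b\alpha_s)$, so
$B(d,d)=16c^2q$ and
\[
B(st\gamma,ts\gamma)=1-\tfrac12B(d,d)=1-8c^2q\le1-2q\le-1.\qedhere
\]
\end{proof}

What remains is a standard ping-pong argument.

\begin{proof}[Proof of Theorem \ref{lower}]
Take roots as in Proposition \ref{threeroots}, let $r_1,r_2,r_3\in R$ be the
corresponding reflections, and put $b_{ij}=B(\gamma_i,\gamma_j)$. The three
roots are linearly independent, because their Gram determinant
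$1+2b_{12}b_{13}b_{23}-b_{12}^2-b_{13}^2-b_{23}^2$ is negative.

Let $\{i,j,l\}=\{1,2,3\}$. Applying $r_i$ to a vector
$x_1\gamma_1+x_2\gamma_2+x_3\gamma_3$ leaves $x_j$ and $x_l$ unchanged and
replaces $x_i$ by $x_i'=-x_i-2b_{ij}x_j-2b_{il}x_l$. If all three
coefficients are positive and $x_i\le\max(x_j,x_l)$, then
$$x_i'\ge2x_j+2x_l-x_i>\max(x_j,x_l).$$
By induction, a product $r_{i_n}\cdots r_{i_1}$ with $n\ge1$ and no two
consecutive indices equal sends $\gamma_1+\gamma_2+\gamma_3$ to a vector
with positive coefficients, of which the $i_n$-th is strictly the largest.
Such a product is therefore non-trivial. This means that $r_1,r_2,r_3$
generate a free product of three groups of order two, so the
$3\cdot2^{n-1}$ such products with $n$ factors are pairwise distinct.
Each has word length at most $Ln$, where $L=\max_i\ell(r_i)$.
\end{proof}

\section{Deleting letters and bounded reflection length}
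\label{sectionlength}

Call $x,y\in W$ \emph{adjacent} if $x^{-1}y\in R$. This relation is
symmetric, and $\|w\|_R$ is the distance from $1$ to $w$ in the resulting
graph. Adjacent elements have word lengths of opposite parity. Deleting
one letter from a word in $S$ replaces the element it represents by an
adjacent one. The \emph{strong exchange condition} (\cite{Hum}, Theorem 5.8)
is a partial converse: if $y$ is adjacent to $x$ and $\ell(y)<\ell(x)$,
then from any word for $x$, reduced or not, one can delete a single letter
and obtain a word for $y$.

The next statement is Dyer's criterion (\cite{Dye}, Theorem 1.1), in the
form valid for arbitrary words (compare \cite{BGKM}). The idea of proving it
by removing the peaks of a path is also not ours; see \cite{Dye} and
\cite{BDSW}.

\begin{proposition}
\label{deletion}
From any word in $S$ representing $w$ one can delete $\|w\|_R$ letters
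so that the remaining word represents $1$.
\end{proposition}

\begin{proof}
Let $m=\|w\|_R$. Among all paths $1=x_0,x_1,\ldots,x_m=w$ with consecutive
terms adjacent, choose one minimizing $\sum_i\ell(x_i)$.

Suppose that $\ell(x_{i-1})<\ell(x_i)>\ell(x_{i+1})$ for some $0<i<m$.
By strong exchange, each of $x_{i-1}$ and $x_{i+1}$ is obtained by deleting
one letter from a fixed reduced word for $x_i$. The two deleted positions
are different, since $x_{i-1}\ne x_{i+1}$ by the minimality of $m$.
Deleting both letters gives an element $y$ adjacent to $x_{i-1}$ and to
$x_{i+1}$, with $\ell(y)<\ell(x_i)$. Replacing $x_i$ by $y$ contradicts the
choice of the path.

So there is no such $i$. As consecutive lengths differ and $\ell(x_0)=0$,
we conclude that $\ell(x_0)<\ell(x_1)<\cdots<\ell(x_m)$. Now $m$
applications of strong exchange turn the given word for $x_m$ successively
into words for $x_{m-1},\ldots,x_0$.
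\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Fix a reduced word for each element of $W$. Given a $k$-tuple
$(w_1,\ldots,w_k)$ of elements of word length at most $n$, concatenate their
words into a word consisting of $k$ blocks. By Proposition \ref{deletion}
we can choose at most $k-1$ letters whose deletion leaves a word for $1$.
Some block, say the $i$-th, loses no letter. Record the following data:
\begin{enumerate}
\item the index $i$;
\item the elements $w_j$ for $j\ne i$;
\item the set of deleted positions, each written as a pair (block, place in
the block) in $\{1,\ldots,k\}\times\{1,\ldots,n\}$.
\end{enumerate}
The shortened word gives an equation $gw_ih=1$ in which $g$ and $h$ are
determined by the record. Hence the record determines $w_i=g^{-1}h^{-1}$,
and with it the whole tuple. There are $k$ possibilities for (1),
$\beta(n)^{k-1}$ for (2), and at most $(kn+1)^{k-1}$ for (3). Consequently
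$$\beta(n)^k\le k\,\beta(n)^{k-1}(kn+1)^{k-1},$$
and we divide by $\beta(n)^{k-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $W$ were non-affine with $\|w\|_R<k$ for all $w\in W$, then Theorems
\ref{lower} and \ref{upper} would give
$$2^n\le\beta(Ln)\le k(kLn+1)^{k-1}$$
for all $n\ge1$. This is false for large $n$.
\end{proof}

\begin{remark}
\label{infiniterank}
{\rm
Reflection length is also unbounded whenever $S$ is infinite. A product
$s_1\cdots s_m$ of $m\ge1$ distinct generators is non-trivial, since it
sends $\alpha_{s_m}$ to a vector whose $\alpha_{s_m}$-coefficient is $-1$.
The same holds for its non-empty subwords. Proposition \ref{deletion}, whose
proof does not use finiteness of $S$, then gives $\|s_1\cdots s_m\|_R=m$.
}
\end{remark}

\begin{remark}
{\rm
The geometric methods give further information that counting does not.
We do not recover the word-hyperbolic quotients of \cite{Dus}, nor the
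description in \cite{FLM} of the elements $w$ for which $\|w^n\|_R$ grows
linearly.
}
\end{remark}

\end{document}
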